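# The pp-constructability poset is uncountable and is not a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite structures ordered by primitive positive constructability form a poset. Equivalently, this is the poset of clones on finite sets ordered by minor-preserving maps. Bodirsky and Vucaj asked whether it is countable, whether it has infinite ascending chains, and whether it is a lattice. We answer all three questions. The poset has the cardinality of the continuum, already for six-element structures. It has infinite ascending chains and is not a lattice, even when only finite signatures are allowed. The proof of the last statement uses a fixed-point theorem for finite groups acting on Taylor algebras. That theorem also proves a conjecture of Brady and Mui: a clone on $d$ elements with symmetric operations of all arities up to $d$ has them in every arity. Hence it is decidable whether a finite-domain constraint satisfaction problem is solved by its basic linear programming relaxation.

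## 1. Introduction

A *finite structure* is a relational structure with a finite domain; its signature may be infinite. Write $\mathbb A\le\mathbb B$ if $\mathbb A$ pp-constructs $\mathbb B$. Let $\mathfrak P$ be the resulting poset of equivalence classes. Let $\mathfrak P^{\rm fs}$ be the countable subposet represented by structures of finite signature, that is, by templates of constraint satisfaction problems (CSPs).

There are continuum many clones on every finite set with at least three elements [JM]. One motivation for studying $\mathfrak P$ has been the hope that this continuum collapses to a countable, well-behaved order. Bodirsky and Vucaj [BV, Section 4] raised three questions:

1. Is $\mathfrak P$ countable?
2. Does it contain infinite ascending chains?
3. Is it a lattice?

**Previous results.** The poset $\mathfrak P$ is a meet-semilattice with infinite antichains and infinite descending chains [BV, BSV]. Meyer and Starke [MS] determined its third layer from the top. It consists of one class for each finite simple group and one further class.

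The following parts of $\mathfrak P$ have also been classified, and all of them are countable:

- Boolean clones [BV] and their products [Ol];
- multisorted Boolean clones determined by binary relations [BKa];
- smooth digraphs [BSV];
- Maltsev clones on three elements [FKRV];
- the continuum many clones of self-dual operations on three elements [BVZ].

To our knowledge, all three questions have remained open.

**New results.** We answer all three.

**Theorem A.** *The power set of $\mathbb N$, ordered by inclusion, embeds into $\mathfrak P$, using only six-element structures. In particular, $|\mathfrak P|=2^{\aleph_0}$.*

Thus $\mathfrak P$ contains every countable poset, a chain isomorphic to $\mathbb R$, and an antichain of size continuum. The ascending chains obtained in this way use infinite signatures. A second construction avoids them.

**Theorem B.** *The poset $\mathfrak P^{\rm fs}$ contains an infinite strictly ascending chain of ten-element structures, each with a Maltsev polymorphism.*

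**Theorem C.** *Neither $\mathfrak P$ nor $\mathfrak P^{\rm fs}$ is a lattice. There are two 13-element structures, with three relations each, that have no least upper bound in either poset.*

The proof of Theorem C combines the simple-group structures of [MS] with the next theorem. All group actions on algebras are by automorphisms. A *subquotient* is a homomorphic image of a subalgebra.

**Theorem D.** *Let $\mathbf A$ be a finite idempotent Taylor algebra and $G$ a finite group. The following are equivalent.*

1. *Every action of $G$ on an algebra in the variety generated by $\mathbf A$ has a fixed point.*
2. *Every action of a subgroup of $G$ on a subquotient of $\mathbf A$ has a fixed point.*

The case $G=\mathbb Z_p$, for a prime $p>|A|$, is the cyclic term theorem of Barto and Kozik [BK].

An operation is *symmetric* if it is invariant under all permutations of its arguments.

**Corollary E.** *A clone on $d$ elements that has symmetric operations of arities $1,\dots,d$ has symmetric operations of all arities. Consequently, it is decidable whether the basic linear programming relaxation solves the CSP of a given finite structure of finite signature.*

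The first statement is Conjecture 1 of Brady and Mui [BM], who proved it for $d\le4$. It is a weak form of a question of Carvalho and Krokhin [CK]. We also answer that question for idempotent algebras (Corollary 5.3).

Sections 3, 4 and 5 are independent of one another.

## 2. Conventions

We write $[n]=\{1,\dots,n\}$. A *minor condition* is a finite set of identities with exactly one function symbol on each side. A clone satisfies it if the symbols can be interpreted in the clone so that all the identities hold. A structure $\mathbb A$ satisfies it if its polymorphism clone $\operatorname{Pol}(\mathbb A)$ does.

By [BOP], the following are equivalent for finite structures:

- $\mathbb A\le\mathbb B$;
- there is a minor-preserving map $\operatorname{Pol}(\mathbb A)\to\operatorname{Pol}(\mathbb B)$;
- every minor condition satisfied by $\mathbb A$ is satisfied by $\mathbb B$.

Every clone on a finite set is a polymorphism clone. Every structure on $d$ elements is equivalent to one on at most $d$ elements whose polymorphisms are all idempotent [BOP].

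An operation is *cyclic* if it is invariant under cyclic shifts of its arguments. A *Maltsev* operation satisfies $m(x,y,y)=m(y,y,x)=x$.

## 3. Continuum many classes on six elements

As in [JM], we construct an infinite independent family of relations. Here the independence must be witnessed by minor conditions, which cannot refer to a particular operation. We deal with this by including a copy of $\mathbb Z_4$, on which the ternary cyclic identity has a unique idempotent linear solution.

### The structures

Let $D=\mathbb Z_4\cup\{e_0,e_1\}$. Call the elements of $\mathbb Z_4$ *visible* and the elements $e_0,e_1$ *erased*. Define the parity map $\operatorname{par}\colon D\to\mathbb Z_2$ to be reduction modulo 2 on $\mathbb Z_4$, with $\operatorname{par}(e_i)=i$.

Extend addition from $\mathbb Z_4$ to $D$ by putting
$$a+b=e_{\operatorname{par}(a)+\operatorname{par}(b)}\qquad\text{if $a$ or $b$ is erased.}$$
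This makes $D$ a commutative monoid.

Let $\Lambda=\{2^{2^j}:j\ge0\}$. For $k\in\Lambda$, let $R_k\subseteq D^{k^2}$ consist of:

- the zero tuple;
- all tuples of odd elements with at most $k$ visible entries;
- all tuples of even elements with at least one erased entry.

Every tuple in $R_k$ has constant parity, and every nonzero tuple in $R_k$ has an erased entry.

Let $E=\{(a,b,c)\in\mathbb Z_4^3:a+b=c\}$. For $X\subseteq\Lambda$, put
$$\mathbb D_X=(D;\,E,\ \{1\},\ (R_k)_{k\in X}).$$

### The conditions

For $\ell\in\Lambda$, let $K_\ell$ be the set of subsets of $[\ell^2]$ of size at most $\ell$. For $i\in[\ell^2]$, let $p_i(y,z)$ be the $K_\ell$-indexed tuple whose entry at $\sigma$ is $y$ if $i\in\sigma$, and $z$ otherwise.

Let $\Sigma_\ell$ be the minor condition
$$s(x,y,z)=s(y,z,x),\qquad f(x,p_i(y,z))=s(x,y,y)\quad(i\in[\ell^2]).$$

**Lemma 3.1.** *If $\ell\in X$, then $\mathbb D_X$ does not satisfy $\Sigma_\ell$.*

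*Proof.* Suppose that polymorphisms $s,f$ satisfy $\Sigma_\ell$. Since $s$ preserves $E$ and $\{1\}$, it restricts to a linear form on $\mathbb Z_4$ with coefficient sum 1. Since $s$ is cyclic, this form is $3(x+y+z)$. Hence $s(0,1,1)=2$.

For $\sigma\in K_\ell$, let $y_\sigma\in R_\ell$ be the tuple equal to $1$ on $\sigma$ and to $e_1$ elsewhere. Apply $f$ to the zero tuple and the tuples $y_\sigma$. The $i$th entry of the result is
$$f(0,p_i(1,e_1))=s(0,1,1)=2.$$
But $(2,\dots,2)\notin R_\ell$. ∎

**Lemma 3.2.** *If $\ell\in\Lambda\setminus X$, then $\mathbb D_X$ satisfies $\Sigma_\ell$.*

*Proof.* Define $s(x,y,z)=3(x+y+z)$ in the monoid $D$. For $\mathbf y\in D^{K_\ell}$, put
$$\varepsilon(\mathbf y)=\sum_{|\sigma|\le1}\operatorname{par}(y_\sigma)\in\mathbb Z_2.$$
Since $\ell^2$ is even,
$$\varepsilon(p_i(y,z))=\operatorname{par}(y).\tag{1}$$
Call $\mathbf y$ *legible* if all its entries are visible, or if $\mathbf y=p_i(y,z)$ for some $i,y,z$ with $y$ visible. Define
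$$f(x,\mathbf y)=\begin{cases}3x+2\varepsilon(\mathbf y)\in\mathbb Z_4&\text{if $x$ is visible and $\mathbf y$ is legible,}\\ e_{\operatorname{par}(x)}&\text{otherwise.}\end{cases}$$

*The identities hold.* If $p_i(y,z)=p_j(y',z')$, then the entry at $\{i,j\}$ shows that $y=y'$. So $p_i(y,z)$ is legible exactly when $y$ is visible. By (1), both $f(x,p_i(y,z))$ and $s(x,y,y)$ equal $3x+2y$ when $x$ and $y$ are visible. Otherwise both equal $e_{\operatorname{par}(x)}$. Clearly $s$ is cyclic.

*The relations are preserved.* On $\mathbb Z_4$, both operations are linear forms with coefficient sum 1, so they preserve $E$ and $\{1\}$. Each $R_k$ is closed under addition, because a sum is erased wherever a summand is. Hence $s$ preserves $R_k$.

It remains to show that $f$ preserves $R_k$ for $k\in\Lambda\setminus\{\ell\}$. Let $x$ and $y_\sigma$ ($\sigma\in K_\ell$) be tuples in $R_k$, and suppose that $w=f(x,(y_\sigma)_\sigma)\notin R_k$. Regard the $y_\sigma$ as the columns of a matrix with rows indexed by $[k^2]$.

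The tuple $w$ has the parity of $x$ and is erased wherever $x$ is. Since $w\notin R_k$, it follows that $x$ is the zero tuple and that $w$ has no erased entry. Thus every row is legible.

Each column has constant parity, so $\varepsilon$ takes the same value on every row. That value is 1, since $w$ is not the zero tuple. Therefore some column is odd, and this column has an erased entry. A row containing an erased entry is legible only if it has the form $p_j(y,z)$ with $y$ visible. Fix such a row and its index $j$. By (1), $y$ is odd. Thus every column $y_\sigma$ with $j\in\sigma$ is odd.

Define $\varphi\colon[k^2]\to[\ell^2]$ as follows.

- If row $v$ is entirely visible, put $\varphi(v)=j$.
- Otherwise row $v$ equals $p_i(y',z')$ for some $i$, where $y'$ is visible and, by (1), odd. Put $\varphi(v)=i$.

In both cases, $y_\sigma(v)$ is visible and odd whenever $\varphi(v)\in\sigma$. An odd tuple in $R_k$ has at most $k$ visible entries, so
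$$|\varphi^{-1}(\sigma)|\le k\qquad\text{for all }\sigma\in K_\ell.\tag{2}$$

If $\ell>k$, then $\ell\ge k^2$. The image of $\varphi$ then belongs to $K_\ell$, contradicting (2). If $\ell<k$, then the $\ell$ largest fibres of $\varphi$ have total size at least $k^2/\ell>k$, again contradicting (2). ∎

**Proof of Theorem A.** If $X\supseteq Y$, then $\operatorname{Pol}(\mathbb D_X)\subseteq\operatorname{Pol}(\mathbb D_Y)$, so $\mathbb D_X\le\mathbb D_Y$. If $\ell\in Y\setminus X$, then $\Sigma_\ell$ holds in $\mathbb D_X$ and fails in $\mathbb D_Y$. Hence
$$\mathbb D_X\le\mathbb D_Y\iff X\supseteq Y,$$
and $X\mapsto\mathbb D_{\Lambda\setminus X}$ is the required embedding. Finally, there are only $2^{\aleph_0}$ clones on the sets $[n]$, so $|\mathfrak P|=2^{\aleph_0}$. ∎

## 4. Ascending chains in finite signature

We use the theorem of Aichinger, Mayr and McKenzie [AMM] that every clone on a finite set containing a Maltsev operation is the polymorphism clone of a structure of finite signature.

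Let $U$ be the ten-element set obtained from $\mathbb Z_4\times\mathbb F_3$ by identifying the three pairs with first entry $0$. Write its elements as $[q,u]$, and write $0$ for $[0,u]$.

For $d\ge1$, let $\mathcal E_d$ consist of the operations
$$([q_1,u_1],\dots,[q_n,u_n])\longmapsto[\lambda(\mathbf q),\,h_{\mathbf q}(\mathbf u)]$$
of the following kind. The map $\lambda$ is a linear form over $\mathbb Z_4$ with coefficient sum 1. For each $\mathbf q$ with $\lambda(\mathbf q)\ne0$, the function $h_{\mathbf q}\colon\mathbb F_3^n\to\mathbb F_3$ is idempotent and satisfies:

- if $\lambda(\mathbf q)$ is odd, then $h_{\mathbf q}$ is a linear form in the variables $u_i$ with $q_i$ odd;
- if $\lambda(\mathbf q)=2$, then $h_{\mathbf q}$ is a linear form in the variables $u_i$ with $q_i=2$, plus a polynomial of degree at most $d$ in the variables $u_i$ with $q_i$ odd.

These operations are well defined, since $h_{\mathbf q}$ ignores $u_i$ when $q_i=0$. They include the projections. They are closed under composition, since only linear forms are ever substituted into the nonlinear parts. Thus $\mathcal E_1\subseteq\mathcal E_2\subseteq\cdots$ are clones.

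Whenever $\lambda(\mathbf q)\neq0$, the choice $h_{\mathbf q}=u_i$ is permitted for at least one index $i$. Call such an index *admissible*.

The clone $\mathcal E_1$ contains a Maltsev operation. To obtain one, take $\lambda=q_1-q_2+q_3$ and
$$h_{\mathbf q}=\begin{cases}u_1-u_2+u_3&\text{if }q_1=q_2=q_3,\\ u_1&\text{if }q_1\ne q_2=q_3,\\ u_3&\text{if }q_1=q_2\ne q_3,\end{cases}$$
and use any admissible index in the remaining cases.

For odd $n$, let $\Gamma_n$ be the minor condition stating that $s$ is cyclic of arity 7 and that
$$f(x,y_1,\dots,y_n)=s(x,y,y,y,y,y,y)$$
for every tuple $(y_1,\dots,y_n)\in\{y,z\}^n$ in which $y$ occurs an odd number of times.

**Lemma 4.1.** *The clone $\mathcal E_d$ satisfies $\Gamma_n$ if $d\ge2n$, and does not satisfy it if $d<n$.*

*Proof.* Let $d\ge 2n$. To define $s$, take $\lambda=3(q_1+\dots+q_7)$. For constant $\mathbf q$, take $h_{\mathbf q}=u_1+\dots+u_7$.

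Cyclic shifts act freely on the nonconstant $\mathbf q$. In each orbit with $\lambda(\mathbf q)\ne0$, choose an admissible index for one representative, and transport the choice by shifts. For the representatives $(q,q',\dots,q')$, choose index 1 if $q\ne0$ and index 2 if $q=0$. Then $s$ is cyclic, and
$$s([q,u],[q',u'],\dots,[q',u'])=\begin{cases}[3q+2q',u]&\text{if }q\ne0,\\ [2q',u']&\text{if }q=0.\end{cases}\tag{3}$$

To define $f$, number its arguments $0,\dots,n$ and take $\lambda=3q_0+2(q_1+\dots+q_n)$. If $q_0\neq0$, take $h_{\mathbf q}=u_0$.

If $q_0=0$ and $\lambda(\mathbf q)\ne0$, then $I=\{i:q_i\text{ odd}\}$ has odd size. Let $h_{\mathbf q}$ be any function of $(u_i)_{i\in I}$ which, on tuples with at most two distinct entries, returns the entry occurring an odd number of times. Every function of at most $n$ variables over $\mathbb F_3$ is a polynomial of degree at most $2n$. Hence $f\in\mathcal E_d$, and comparison with (3) verifies $\Gamma_n$.

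Conversely, suppose that $s,f\in\mathcal E_d$ satisfy $\Gamma_n$. Since $s$ is cyclic, its linear form is $3(q_1+\dots+q_7)$. The functions $h_{\mathbf q}$ are idempotent, so $s(0,[1,u],\dots,[1,u])=[2,u]$. The identities for $f$ now give
$$f(0,[1,u_1],\dots,[1,u_n])=[2,u_1u_2\cdots u_n]\qquad\text{for }\mathbf u\in\{1,-1\}^n.$$
Thus a polynomial of degree at most $d$ agrees with $u_1\cdots u_n$ on $\{1,-1\}^n$. Reducing it by $u_i^2=1$ does not increase its degree, and multilinear representations on $\{1,-1\}^n$ are unique. Hence $d\ge n$. ∎

**Proof of Theorem B.** The clone $\mathcal E_{2\cdot3^j}$ satisfies $\Gamma_{3^j}$ but not $\Gamma_{3^{j+1}}$. So these clones form a strictly ascending chain in $\mathfrak P$. By [AMM], the chain lies in $\mathfrak P^{\rm fs}$. ∎

## 5. The fixed-point theorem

The outer induction follows the pattern of [BK], and the arguments with centres and tolerances use techniques from [Zh, BBBKZ]. The additional step is to choose an absorbing subuniverse that is extremal for an invariant probability measure. This produces one subuniverse that works for all pairs of coordinates at once.

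### 5.1. Background

An idempotent algebra is *Taylor* if its variety contains no two-element algebra whose operations are all projections.

We write $Q\le\mathbf S^k$ if $Q$ is a subuniverse of $\mathbf S^k$. It is *subdirect* if it projects onto $S$ in each coordinate. In an idempotent algebra, relations pp-defined from subuniverses of powers, with constants allowed, are again subuniverses.

If $(a,b)\in P\subseteq S^2$, we call $a$ a *predecessor* of $b$, and $b$ a *successor* of $a$. Write $X+P$ for the set of successors of elements of $X$, and $X-P$ for the set of their predecessors. The *centre* of $P$ is
$$Z(P)=\{a:\{a\}+P=S\}.$$

A nonempty subuniverse $C$ is *$n$-absorbing* if some $n$-ary term takes a value in $C$ whenever at most one argument lies outside $C$.

A *tolerance* is a reflexive symmetric subuniverse of $\mathbf S^2$. Its transitive closure is a congruence. Hence, in a simple algebra, every tolerance other than the equality relation $\Delta$ is connected as a graph.

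We use three known facts about a finite idempotent algebra $\mathbf S$.

**(F1)** [BJ; see also Br] The algebra $\mathbf S$ is Taylor if and only if it has no two-element subquotient whose operations are all projections.

**(F2)** (Zhuk's centre lemma [Zh, Section 6]; see also [BBBKZ, Br].) Suppose that $\mathbf S$ is Taylor and has no proper 2-absorbing subuniverse. If $P\le\mathbf S^2$ is subdirect and $Z(P)\ne\emptyset$, then $Z(P)$ is 3-absorbing.

**(F3)** [HM, BKS] Suppose that $\mathbf S$ is Taylor and *abelian*, meaning that for all terms $t$, the equality $t(a,\mathbf u)=t(a,\mathbf v)$ implies $t(b,\mathbf u)=t(b,\mathbf v)$. Then $\mathbf S$ is *affine*: there is an abelian group structure on $S$ for which $x-y+z$ is both a term operation and a homomorphism $\mathbf S^3\to\mathbf S$.

### 5.2. Simple algebras with a measure

Throughout this subsection, $\mathbf S$ is a finite simple idempotent Taylor algebra with $|S|\ge2$ and no proper 2-absorbing subuniverse. We fix a probability measure $\mu$ on $S$ with full support.

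No power $\mathbf S^k$ has a proper 2-absorbing subuniverse. Indeed, by induction, a 2-absorbing subuniverse projects onto $S^{k-1}$. Each of its fibres is 2-absorbing in $\mathbf S$ and therefore equals $S$.

Let $P_1,\dots,P_k$ list all subdirect subuniverses of $\mathbf S^2$ with nonempty centre. Apply (F2) to their product, viewed as a binary relation on $\mathbf S^k$. Its centre is $\prod_i Z(P_i)$. We obtain a single ternary term $m$ witnessing that every $Z(P_i)$ is 3-absorbing.

Let $\mathcal Z$ be the family of all nonempty subuniverses of $\mathbf S$ that absorb with respect to this $m$. It contains $S$ and all the centres $Z(P_i)$. If $M\in\mathcal Z$ and $P\le\mathbf S^2$ is subdirect, then $M+P$ and $M-P$ belong to $\mathcal Z$. We also have the usual Helly property:

**(H)** Let $Q\le\mathbf S^I$ with $I$ finite, and let $M_i\in\mathcal Z$ for $i\in I$. Suppose that for all $i,j$ some $q\in Q$ has $q_i\in M_i$ and $q_j\in M_j$. Then $Q$ meets $\prod_iM_i$.

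This follows by induction on the number of coordinate conditions. To satisfy $n\ge3$ conditions, choose three of them. For each of the three, take a tuple satisfying the other $n-1$ conditions, and apply $m$ to these tuples.

Call a subdirect $P\le\mathbf S^2$ *expanding* if
$$\mu(X+P)>\mu(X)\quad\text{and}\quad\mu(X-P)>\mu(X)\qquad\text{whenever }\emptyset\ne X\subsetneq S.$$
Every tolerance other than $\Delta$ is expanding, because it is reflexive and connected. The graph of a bijection is not expanding, as a singleton of maximal measure shows.

**Lemma 5.1.** *At least one of the following holds.*

- **(a)** *There is a proper $C\in\mathcal Z$ such that $C^2$ meets every expanding relation and the graph of every $\mu$-preserving automorphism.*
- **(b)** *The algebra $\mathbf S$ is affine.*
- **(c)** *The only expanding relation is $S^2$. Moreover, for $k\geq2$, every $Q\le\mathbf S^k$ that projects onto $S^2$ in each pair of distinct coordinates equals $S^k$.*

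*Proof.* Assume that (a) fails. We first derive two consequences.

**(I)** *If $P$ is expanding and $X+P\in\mathcal Z$, then $X+P=S$.*

Otherwise, among the proper members of $\mathcal Z$ of this form, choose $C=X+P$ of maximal measure. For any expanding $P'$, the set $C+P'\in\mathcal Z$ has the same form and larger measure. So $C+P'=S$, and $P'$ meets $C^2$.

Let $\alpha$ be a $\mu$-preserving automorphism. The converse of $P$ is expanding, so $\alpha(C)-P\in\mathcal Z$ also has the same form and larger measure than $C$. Thus $\alpha(C)-P=S$. Any $x\in X$ therefore has a successor in $\alpha(C)$, and this successor lies in $X+P=C$. So the graph of $\alpha$ meets $C^2$. This gives (a), a contradiction.

**(II)** *If $C\in\mathcal Z$ meets every member of $\mathcal Z$, then $C=S$.*

Indeed, such a $C$ meets $C+P$ for every subdirect $P\le\mathbf S^2$. If it were proper, it would satisfy (a).

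**Step 1.** *Let $P\le\mathbf S^2$ be subdirect with $Z(P)\neq\emptyset$. If $M+P=S$ for all $M\in\mathcal Z$, then $P=S^2$.*

By (II), it suffices to show that $Z(P)$ meets every $M\in\mathcal Z$. Suppose that $Z(P)\cap M=\emptyset$. Choose $Y\subseteq S$ of minimum size having no common predecessor in $M$. Since $M+P=S$, we have $|Y|\ge2$. Write $Y=Y_0\cup\{a,b\}$ with $|Y_0|=|Y|-2$, and put
$$T=\{(x,y):Y_0\cup\{x,y\}\text{ has a common predecessor in }M\}.\tag{4}$$
By the minimality of $|Y|$, this is a tolerance. It does not contain $(a,b)$.

The relation $T$ absorbs $S^2$ with respect to $m$. To see this, take two pairs in $T$ and one arbitrary pair, in any order. Choose witnesses in $M$ for the two pairs in $T$, and an element of $Z(P)$ for the other pair. Applying $m$ gives a witness in $M$ for the resulting pair.

Consequently, $\{a\}+T$ is a proper member of $\mathcal Z$. Also $T\neq\Delta$: if $\Delta$ absorbed $S^2$, then the idempotent operation $m$ would depend on none of its arguments. So $T$ is expanding, contradicting (I). This proves Step 1.

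In particular, by (I) and Step 1, *every tolerance with nonempty centre equals $S^2$.*

**Step 2.** *A subdirect $P\le\mathbf S^2$ that is not the graph of a bijection has nonempty centre.*

First suppose that every two elements have a common predecessor. If $Z(P)=\emptyset$, define $Y$ and $T$ as in (4), with $M=S$. Now $|Y|\ge3$, and $T$ is a proper tolerance whose centre contains the nonempty set $Y_0$. This is impossible.

Next, the only tolerances are $\Delta$ and $S^2$. Otherwise, take a maximal proper tolerance $T\ne\Delta$. It is not transitive, since $\mathbf S$ is simple. By maximality, $T\circ T=S^2$. The preceding paragraph shows that $T$ has nonempty centre, a contradiction.

Finally, if a subdirect $P$ is not a bijection, then some element has two successors. The tolerance of having a common predecessor is therefore not $\Delta$, so it is $S^2$. The first paragraph now proves Step 2.

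Steps 1 and 2 give the following statement.

**(III)** *If a subdirect $P\le\mathbf S^2$ satisfies $M+P=S$ for every $M\in\mathcal Z$, then $P$ is $S^2$ or the graph of a bijection. The latter is possible only if $\mathcal Z=\{S\}$.*

By (I) and (III), the only expanding relation is $S^2$.

**Step 3.** *If (c) fails, then (b) holds.*

Take a proper $Q\le\mathbf S^k$ with full binary projections and with $k$ minimal. Then $k\ge3$, and all projections of $Q$ to $k-1$ coordinates are full. Fix $k-3$ coordinates according to a tuple outside $Q$. This yields a proper $W\le\mathbf S^3$ with full binary projections.

For $M\in\mathcal Z$, consider the subdirect relation
$$P_M=\{(x,y):(x,y,z)\in W\text{ for some }z\in M\}.$$
We claim that $P_M=S^2$. This is clear if $M=S$, so let $M\ne S$. By (H) applied to $W$, the set $M_1+P_M$ meets $M_2$ for all $M_1,M_2\in\mathcal Z$. By (II), $M_1+P_M=S$ for all $M_1\in\mathcal Z$. Now (III) proves the claim.

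For $a\in S$, the slice $W_a=\{(z,y):(a,y,z)\in W\}$ is subdirect. By the claim, $M+W_a=S$ for every $M\in\mathcal Z$. So $W_a$ is full or a bijection. By symmetry, the same holds for slices in the other two directions.

If one slice were full, then no slice in a different direction could be a bijection, and $W$ would be full. Hence all slices are bijections, and $W$ is the graph of a quasigroup multiplication.

This multiplication and its two divisions are homomorphisms $\mathbf S^2\to\mathbf S$. Therefore the Maltsev operation $q(x,y,z)=(x/(y\backslash y))\cdot(y\backslash z)$ is a homomorphism $\mathbf S^3\to\mathbf S$. For every term $t$ we get
$$t(b,\mathbf u)=q\bigl(t(a,\mathbf u),\,t(a,\mathbf v),\,t(b,\mathbf v)\bigr).$$
Thus $\mathbf S$ is abelian, and it is affine by (F3). ∎

### 5.3. Proof of Theorem D

The group $G$ acts on $S^G$ by the shifts $(gr)_h=r_{g^{-1}h}$. The fixed points are the constant tuples.

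**Lemma 5.2.** *Assume condition 2 of Theorem D. If $\mathbf S$ is a subquotient of $\mathbf A$, then every nonempty shift-invariant $R\le\mathbf S^G$ contains a constant tuple.*

*Proof.* Take a counterexample with $|S|$ minimal. Then $|S|\geq2$, and
$$R\cap C^G=\emptyset\quad\text{for every proper subuniverse }C.\tag{5}$$
We make three reductions.

- All unary projections of $R$ are equal, so $R$ is subdirect by (5).
- The algebra $\mathbf S$ is simple. Otherwise, take a congruence $\theta\ne\Delta,S^2$. By minimality, the image of $R$ in $(S/\theta)^G$ contains a constant tuple. Congruence classes are subuniverses, so this contradicts (5).
- There is no proper 2-absorbing subuniverse $C$. Otherwise, choose for each $g$ a tuple of $R$ whose $g$th entry lies in $C$. Combining these tuples with the absorbing term contradicts (5).

Let $\mu$ be the distribution of $r_g$ for a uniformly random $r\in R$. It has full support and does not depend on $g$. Put $R_{g,h}=\{(r_g,r_h):r\in R\}$.

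We claim that each $R_{g,h}$ is expanding or is the graph of a $\mu$-preserving automorphism. Since $r_g\in X$ implies $r_h\in X+R_{g,h}$, we have
$$\mu(X+R_{g,h})\ge\mu(X).$$
Suppose that equality holds for some $\emptyset\ne X\subsetneq S$. Then these two events coincide, so $X$ is closed under the tolerance of having a common successor. This tolerance is disconnected, so it equals $\Delta$. Thus $R_{g,h}$ is the graph of an automorphism. It preserves $\mu$ because $r_g$ and $r_h$ both have distribution $\mu$. The same argument applies to $X-R_{g,h}$, and the claim follows.

Now apply Lemma 5.1.

*Case (a).* The set $C^2$ meets every $R_{g,h}$. By (H), $R$ meets $C^G$, contradicting (5).

*Case (b).* Since $\mathbf S$ is affine and idempotent, translations are automorphisms. If a prime $p$ divided both $|G|$ and $|S|$, then a subgroup of $G$ of order $p$ could act on $\mathbf S$ by translations without a fixed point. So $|G|$ and $|S|$ are coprime.

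Choose an integer $c$ with $c|G|\equiv1\pmod{|S|}$. The operation $c\sum_{g\in G}x_g$ is generated by $x-y+z$, so it is a term operation. Applying it to all shifts of a tuple in $R$ gives a constant tuple, a contradiction.

*Case (c).* Let $H$ be the set of $h\in G$ for which $R_{1,h}$ is the graph of an automorphism $\alpha_h$. By shift-invariance,
$$r_{gh}=\alpha_h(r_g)\qquad(r\in R,\ g\in G,\ h\in H).\tag{6}$$
Hence $H$ is a subgroup, and $h\mapsto\alpha_h^{-1}$ is an action of $H$ on $\mathbf S$. By hypothesis, it has a fixed point $a$.

Let $J$ be a set of representatives of the left cosets of $H$. For distinct $g,g'\in J$, the relation $R_{g,g'}=R_{1,g^{-1}g'}$ is expanding and hence full. So $R$ projects onto $S^J$; when $|J|=1$, this is just subdirectness. Choose $r\in R$ equal to $a$ on $J$. By (6), $r$ is constant, a contradiction. ∎

**Proof of Theorem D.** Assume condition 2. Let $\mathbf F\le\mathbf A^{A^G}$ be the algebra of $G$-ary term operations, on which $G$ acts by shifting variables. Choose a minimal nonempty $G$-invariant subuniverse $B$ of $\mathbf F$.

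For $\mathbf a\in A^G$, the relation
$$\{(f(g\mathbf a))_{g\in G}:f\in B\}\le\mathbf A^G$$
is shift-invariant. By Lemma 5.2, some $f\in B$ is constant on the orbit of $\mathbf a$. The members of $B$ with this property form an invariant subuniverse, so by minimality all members of $B$ have it.

This holds for every $\mathbf a$. Thus any $f\in B$ satisfies the identities
$$f((x_{gh})_{h\in G})=f((x_h)_{h\in G})\qquad(g\in G).$$
If $G$ acts on an algebra in the variety and $b$ is any element of that algebra, then $f((hb)_{h\in G})$ is a fixed point.

Conversely, assume condition 1, and let $H\le G$ act on a subquotient $\mathbf S$. The set
$$\{r\in S^G:r_{gh}=h^{-1}r_g\text{ for all }g\in G,\ h\in H\}$$
is a nonempty shift-invariant subuniverse. It therefore contains a constant tuple, whose value is fixed by $H$. ∎

### 5.4. Symmetric operations

The equivalence of statements 1 and 4 below answers the question of [CK] for idempotent algebras.

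**Corollary 5.3.** *For a finite idempotent algebra $\mathbf A$, the following are equivalent.*

1. *It has symmetric term operations of all arities.*
2. *It has symmetric term operations of all arities up to $|A|$.*
3. *The automorphism group of every subquotient has a fixed point.*
4. *Any two automorphisms of any subquotient have a common fixed point.*

*Proof.* The implications 1⇒2 and 3⇒4 are trivial.

For 2⇒3, take an orbit of the automorphism group. It has at most $|A|$ elements, and applying a symmetric term to a list of them gives a fixed point.

For 3⇒1, note that a two-element algebra of projections has an automorphism without fixed points. So $\mathbf A$ is Taylor by (F1). Apply Theorem D to the symmetric group $S_n$ acting on the algebra of $n$-ary term operations.

For 4⇒3, we reduce to simple groups as in [MS]. Suppose that 3 fails, and let $H$ be a smallest group acting without a fixed point on some subquotient $\mathbf S$. If $H$ had a nontrivial proper normal subgroup $N$, then the fixed points of $N$ would form a nonempty subalgebra. The smaller group $H/N$ would act on it without a fixed point. So $H$ is simple. Every finite simple group is generated by two elements, which contradicts 4. ∎

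Only the implication 4⇒3 uses the classification of finite simple groups. No other result in this paper depends on it.

**Proof of Corollary E.** Pass to an equivalent idempotent clone on at most $d$ elements and apply the implication 2⇒1 above.

The basic linear programming relaxation solves a CSP if and only if its template has symmetric polymorphisms of all arities [KOTYZ]. For a $d$-element template, it now suffices to examine the finitely many operations of arity at most $d$. ∎

## 6. The poset is not a lattice

We construct two structures that both lie below an infinite family of the simple-group structures of [MS]. We then show that any common upper bound lies below only finitely many members of the family.

For a nontrivial finite group $G$, let $X_G$ be the disjoint union of the $G$-sets $G/M$, where $M$ runs over representatives of the conjugacy classes of maximal subgroups. Let $\mathbb S_G$ be the structure on $X_G$ whose relations are the graphs of the elements of $G$. Its polymorphisms are the $G$-equivariant operations.

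Let $\Theta_G$ be the minor condition
$$f((x_{gi})_{i\in X_G})=f((x_i)_{i\in X_G})\qquad(g\in G).$$

**Lemma 6.1** (Meyer and Starke [MS]). *A finite structure $\mathbb B$ satisfies $\mathbb B\le\mathbb S_G$ if and only if it does not satisfy $\Theta_G$.*

*Proof.* A polymorphism of $\mathbb S_G$ satisfying $\Theta_G$ would map the tuple $(i)_{i\in X_G}$ to a fixed point of $G$, and there is none. So $\Theta_G$ fails in every $\mathbb B\le\mathbb S_G$.

Conversely, if $\Theta_G$ fails in $\mathbb B$, then $G$ acts without a fixed point on the $X_G$-ary polymorphisms of $\mathbb B$. Each stabiliser lies in a maximal subgroup, so there is an equivariant map $\eta$ from these polymorphisms to $X_G$. The formula
$$\xi(f)(i_1,\dots,i_n)=\eta\bigl(f(x_{i_1},\dots,x_{i_n})\bigr)$$
defines a minor-preserving map $\operatorname{Pol}(\mathbb B)\to\operatorname{Pol}(\mathbb S_G)$. ∎

For distinct primes $p,r$, let $L=\{0\}\cup(\mathbb F_p^\times\times\mathbb Z_r)$. Define $\pi\colon L\to\mathbb F_p$ and a permutation $\rho$ of $L$ by
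$$\pi(0)=0,\quad\pi(q,u)=q,\qquad\rho(0)=0,\quad\rho(q,u)=(q,u+1).$$
Let $\mathbb L_{p,r}$ be the structure on $L$ with the three relations
$$\{(a,b,c):\pi(a)+\pi(b)=\pi(c)\},\qquad\pi^{-1}(1),\qquad\{(a,\rho(a)):a\in L\}.$$

An operation $f$ preserves the first relation exactly when $\pi(f(\mathbf a))$ is an additive function of $(\pi(a_i))_i$. Hence the polymorphisms of $\mathbb L_{p,r}$ are precisely the operations that commute with $\rho$ and satisfy
$$\pi(f(\mathbf a))=\sum_i\lambda_i\pi(a_i)\tag{7}$$
for some $\lambda_i\in\mathbb F_p$ with sum 1.

**Lemma 6.2.**

1. *The structure $\mathbb L_{p,r}$ has a cyclic polymorphism of every prime arity $\ell\notin\{p,r\}$.*
2. *If $G$ is a finite simple group whose order is divisible by $r$, then $\mathbb L_{p,r}\le\mathbb S_G$.*

*Proof.* For the first statement, put $f(\mathbf a)=0$ whenever $\sum_i\pi(a_i)=0$. The cyclic shift $\sigma$ and the coordinatewise map $\rho$ commute, and they act on the remaining tuples in $L^\ell$.

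In each orbit choose a representative $\mathbf a$ and an element $b$ with $\pi(b)=\ell^{-1}\sum_i\pi(a_i)$. Put
$$f(\sigma^i\rho^j\mathbf a)=\rho^j(b).$$
This is well defined. Indeed, if $\sigma^i\rho^j$ fixes $\mathbf a$, then so does its $\ell$th power $\rho^{j\ell}$. Since $\mathbf a$ has a nonzero entry, $r$ divides $j\ell$, and hence $r$ divides $j$. The operation $f$ is cyclic, commutes with $\rho$, and satisfies (7).

For the second statement, suppose that a polymorphism $f$ satisfies $\Theta_G$. Its coefficients in (7) are constant on each orbit of $X_G$. Choose an orbit $O$ on which their value $\lambda$ is nonzero.

Since $G$ is simple and $|O|>1$, the action on $O$ is faithful. An element $g$ of order $r$ therefore has a cycle $i_0,gi_0,\dots,g^{r-1}i_0$ of length $r$ in $O$. Define $\mathbf a\in L^{X_G}$ by $a_{g^ji_0}=(1,j)$ on this cycle, and by $a_i=0$ elsewhere.

Then $a_{gi}=\rho(a_i)$ for all $i$, so
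$$f(\mathbf a)=f(\rho\mathbf a)=\rho(f(\mathbf a)).$$
Thus $f(\mathbf a)=0$. But (7) gives $\pi(f(\mathbf a))=r\lambda\ne0$. So $\Theta_G$ fails, and Lemma 6.1 applies. ∎

**Proof of Theorem C.** Consider $\mathbb L_{7,2}$ and $\mathbb L_{5,3}$, which both have 13 elements.

For a prime $k$, let $G_k=\operatorname{PSL}_2(2^k)$. This group is simple, and its order $2^k(4^k-1)$ is divisible by 6. All its proper subgroups are solvable, by Dickson's list of subgroups [Hu, II.8.27]. By Lemma 6.2, every $\mathbb S_{G_k}$ is an upper bound of our two structures. Each $\mathbb S_{G_k}$ has finite signature.

Let $\mathbb J$ be any finite upper bound of $\mathbb L_{7,2}$ and $\mathbb L_{5,3}$. We may assume that its polymorphism algebra $\mathbf J$ is idempotent. Put $d=|J|$. The sets $\{7,2\}$ and $\{5,3\}$ are disjoint, so Lemma 6.2 shows that $\mathbf J$ has a cyclic term $c_\ell$ of every prime arity $\ell$. In particular, $\mathbf J$ is Taylor.

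We claim that every action of a finite solvable group $H$ on a subquotient of $\mathbf J$ has a fixed point. For $H\neq1$, choose a normal subgroup $N$ of prime index $\ell$ and an element $h\notin N$. By induction, $N$ fixes some element $b$. Then $H$ fixes $c_\ell(b,hb,\dots,h^{\ell-1}b)$, which proves the claim.

Now choose a prime $k$ with $|G_k|>d!$. The simple group $G_k$ acts trivially on every set of size at most $d$, and its proper subgroups are solvable. So condition 2 of Theorem D holds for $\mathbf J$ and $G_k$.

It follows that $G_k$ has a fixed point in the algebra of $X_{G_k}$-ary term operations of $\mathbf J$. That is, $\mathbb J$ satisfies $\Theta_{G_k}$. By Lemma 6.1, $\mathbb J\not\le\mathbb S_{G_k}$.

Thus $\mathbb J$ is not a least upper bound in $\mathfrak P$ or in $\mathfrak P^{\rm fs}$. ∎

## 7. A remaining question

Two-element structures give countably many classes [BV], and six-element structures give continuum many. We do not determine the number of classes on three, four or five elements.
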